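\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\operatorname{e}}
\renewcommand{\i}{\operatorname{i}}
\newcommand{\Poi}{\tilde{\mathcal{P}}}
\newcommand{\D}{\mathcal{D}}

\newcounter{envcount}
\newenvironment{Stat}[1]
{\par\medskip\refstepcounter{envcount}\noindent
 \textbf{(\theenvcount)\enspace #1.}\itshape}{\par\medskip}
\newenvironment{Plain}[1]
{\par\medskip\refstepcounter{envcount}\noindent
 \textbf{(\theenvcount)\enspace #1.}}{\par\medskip}

\begin{document}

\title[Causal Systems of Finite Spinor Dimension]
{Causal Systems of Finite Spinor Dimension -- a Short Proof of Their Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A causal system is a unitary representation of the Poincar\'e group together with a
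covariant projection valued localization which does not spread faster than light. We
give a short proof that the causal systems of finite spinor dimension are exactly the
finite orthogonal sums of Dirac and Weyl systems. Castrigiano obtained this
classification for real mass and up to certain unitarily related systems, which
remained undecided. Here no exceptions are left, and real mass is a conclusion. ---
The proof applies the causality condition to balls shrinking to a point. This shows
that the Hamiltonian is a first order differential operator and that wave functions
transform pointwise. One commutation relation and linear algebra then identify the
system.\\

{\it Keywords: Localization, causality, Dirac equation, Weyl equation, smooth vectors}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{I}

The subject of this note is the classification of the causal systems $(W,E)$ of
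Castrigiano 2017 \cite{C17}. Here $W$ is a unitary representation of the Poincar\'e
group, and $E$ provides a localization in the sense of Wightman 1962 \cite{W62} on
each spacelike hyperplane. The two are tied together by covariance and causality,
\begin{itemize}
\item[(i)] $W(g)E(\Delta)W(g)^{-1}=E(g\cdot\Delta)$
\item[(ii)] $E(\Delta)\le E(\Delta_\tau)$
\end{itemize}
where $\Delta_\tau$ is the part of the spacelike hyperplane $\tau$ that is causally
connected with the region $\Delta$. We prove in (\ref{MAIN}) that, \emph{for finite
spinor dimension, the Dirac systems of mass $m>0$ and the two Weyl systems are the only
irreducible causal systems}.

The proof in \cite{C17} assumes that the mass-squared operator $C$ is non-negative, and
it passes through the larger class of systems whose time evolution is causal. It starts
from the theorem of Castrigiano, Leiseifer 2015 \cite[Theorem 1]{CL15} that the
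Hamiltonian of such a system is linear in momentum. Behind this stands a description of
causal transformations by entire matrix functions of restricted growth, which goes back
to Castrigiano 1984 \cite{C84}. Next all compatible representations of the Poincar\'e
group are constructed, the massive ones in \cite{CL15} and the massless ones in
\cite{C17}. The result is an infinite list, from which the non-causal systems have to
be removed by a separate analysis of Wigner rotations in each case.

The outcome is that an irreducible causal system is \emph{unitarily related} to a
multiple of a Dirac or Weyl system. This means that it becomes equivalent to one after
$W$, but not $E$, is conjugated by a unitary operator commuting with time translations
and Euclidean motions. In the massive case an analyticity assumption is needed as well.
Whether these reservations can be removed is left open in \cite{C17}. Castrigiano,
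De~Rosa, Moretti 2026 \cite[sec.\,7.6]{CDM26} still quote the classification with
$C\ge0$ and a regularity assumption, which they presume to be superfluous. We know of
no other proof.

We proceed differently and apply (ii) to a small ball around the origin. As the ball
shrinks, two facts about smooth states $\psi$ appear, see (\ref{VAN}). If $\psi$
vanishes at the origin, so does every Lorentz transform of $\psi$. If the gradient of
$\psi$ vanishes there too, so does $H\psi$. Hence wave functions transform pointwise
under a finite dimensional representation of $SL(2,\C)$, and the Hamiltonian $H$ is a
first order differential operator (sec.\,\ref{POINT}). The symmetry of the boost
generators and their commutation relation with $H$ then force Dirac's anticommutation
relations (sec.\,\ref{DET}). The converse is shown in sec.\,\ref{CAUS}.

This route needs neither entire functions nor Wigner's classification, and it treats
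all masses at once. It determines the boost operators themselves, so that unitarily
related systems do not arise. No result of \cite{C17} or \cite{CL15} is used. On the
other hand, the description of the \emph{non-causal} systems with causal time evolution
given there is bypassed and not reproved. What we do take from the literature is
textbook material: the imprimitivity theorem, the construction of the Dirac
representation, the basic properties of smooth vectors, and the list of finite
dimensional representations of $SL(2,\C)$. Each is stated where it enters.

Several steps have well-known ancestors. Recognizing a differential operator by the
orders of vanishing it respects is the device behind the theorem of Peetre 1960
\cite{P60}. That a positive density goes with spin $\frac12$ is a classical theme in
the theory of covariant wave equations, see Pauli 1940 \cite{P40} and the account of
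the Gel'fand--Yaglom theory in \cite{GMS63}. Our (\ref{CLIF}) is a statement of this
kind. That theory postulates a pointwise transformation law and a differential
equation, whereas here both are derived. Finally, deducing causality from a conserved
current as in sec.\,\ref{CAUS} is a known method, see Eckstein, Miller 2017
\cite{EM17}, Moretti 2023 \cite{M23}, and for the Dirac current \cite{CDM26}.

\section{Causal Systems}\label{CSY}

The covering group $\Poi=ISL(2,\C)$ of the Poincar\'e group acts on events
$\mathfrak{x}=(x_0,x)\in\R^4$ by
$(\mathfrak{a},A)\cdot\mathfrak{x}=\mathfrak{a}+A\cdot\mathfrak{x}$. We write
$\mathfrak{a}$ for $(\mathfrak{a},I_2)$ and $A$ for $(0,A)$, and $t\in\R$, $b\in\R^3$
for time and space translations. With the Pauli matrices $\sigma_k$, the boost of
rapidity $\rho$ along the unit vector $e$ is
$A_{\rho e}=\exp(\frac{\rho}{2}\sum_ke_k\sigma_k)$. Along the $k$-th axis it is denoted
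by $A_{\rho,k}$. The Minkowski product is
$\mathfrak{x}\cdot\mathfrak{y}=x_0y_0-xy$. We identify $\R^3$ with the hyperplane
$\varepsilon=\{x_0=0\}$ and put $B_r:=\{x\in\R^3:|x|\le r\}$.

A \textbf{region} is a Lebesgue measurable subset $\Delta$ of a spacelike hyperplane.
Its \textbf{region of influence} in the spacelike hyperplane $\tau$ is\footnote{It is
the union of $\Delta\cap\tau$ and a family of closed balls of positive radius in the
Euclidean space $\tau$, hence measurable by Vitali's covering theorem.}
$$\Delta_\tau:=\{\mathfrak{x}\in\tau:\ |x-y|\le|x_0-y_0|\text{ for some }
\mathfrak{y}\in\Delta\}$$

\begin{Plain}{Definition}\label{CS}
A \textbf{causal system} $(W,E)$ consists of a strongly continuous unitary
representation $W$ of $\Poi$ on a separable Hilbert space and a map $E$ on the regions,
which on each spacelike hyperplane is a normalized projection valued measure, such that
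(i) and (ii) hold for all $g$, $\Delta$, $\tau$.
\end{Plain}

Unitary equivalence, orthogonal sums and irreducibility always refer to $W$ and $E$
jointly. Note that by (i) the map $E$ is determined by $W$ and its restriction to
$\varepsilon$. The ten self-adjoint generators of $W$ are $H$, $P_k$, $N_k$, given by
$$W(t)=\e^{\i tH},\qquad W(b)=\e^{-\i bP},\qquad W(A_{\rho,k})=\e^{\i\rho N_k}$$
and the three generators of the rotations. The mass-squared operator is $C=H^2-P^2$.

\subsection{Position representation}\label{POS}
By the imprimitivity theorem of Mackey \cite{M49}, applied to the Euclidean group as in
\cite{W62}, there is a unitary representation $D$ of $SU(2)$ on a Hilbert space
$\mathcal{S}$ such that, up to unitary equivalence, the state space is
$L^2(\R^3,\mathcal{S})$ and
\begin{equation}\label{PR}
E(\Delta)\psi=1_\Delta\psi,\qquad
\big(W(b,B)\psi\big)(x)=D(B)\,\psi\big(B^{-1}\cdot(x-b)\big)
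\end{equation}
for $\Delta\subset\R^3$, $b\in\R^3$, $B\in SU(2)$. In particular $P_k=-\i\partial_k$.
The \textbf{spinor dimension} of $(W,E)$ is $d:=\dim\mathcal{S}$.

\subsection{The Dirac and Weyl systems}\label{DW}
The \textbf{Dirac system} of mass $m>0$ has $d=4$ and is built from
\begin{equation}\label{DM}
\alpha_k=\begin{pmatrix}\sigma_k&0\\0&-\sigma_k\end{pmatrix},\qquad
M=m\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix},\qquad
s(A)=\begin{pmatrix}A&0\\0&A^{*-1}\end{pmatrix}
\end{equation}
The \textbf{Weyl system} of handedness $\chi=\pm1$ has $d=2$ and is built from
\begin{equation}\label{WM}
\alpha_k=\chi\sigma_k,\qquad M=0,\qquad
s(A)=A\ \ (\chi=1),\quad s(A)=A^{*-1}\ \ (\chi=-1)
\end{equation}
In all cases $s(A_{\rho e})=\exp(\frac{\rho}{2}\sum_ke_k\alpha_k)$. The construction is
the usual one, see e.g.\ \cite[chapters 1,\,2]{T92}. The operator
$\sum_k\alpha_kP_k+M$ is essentially self-adjoint on
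$C_c^\infty:=C_c^\infty(\R^3,\C^d)$. Let $H$ be its closure. For $\psi\in C_c^\infty$
the function $\Psi(\mathfrak{x}):=(\e^{-\i x_0H}\psi)(x)$ is smooth, and
\begin{equation}\label{LAW}
\big(W(g)\psi\big)(x)=s(A)\,\Psi\big(g^{-1}\cdot(0,x)\big),\qquad g=(\mathfrak{a},A)
\end{equation}
extends to a unitary representation $W$ of $\Poi$ on $L^2(\R^3,\C^d)$. The localization
is $E(\Delta):=W(g)^{-1}1_{g\cdot\Delta}W(g)$, where $g\cdot\Delta\subset\varepsilon$.
It does not depend on the choice of $g$, see Eq.\,(\ref{FLUX}), and so it satisfies (i).

\begin{Stat}{Theorem}\label{MAIN}
\begin{itemize}
\item[(a)] Every causal system of finite spinor dimension is unitarily equivalent to a
finite orthogonal sum of Dirac and Weyl systems. In particular $C\ge0$.
\item[(b)] The Dirac and Weyl systems are irreducible and mutually inequivalent, and
their multiplicities in \emph{(a)} are unique.
\item[(c)] The Dirac and Weyl systems are causal.
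\end{itemize}
\end{Stat}

\section{Causality at a Point}\label{POINT}

From here until (\ref{MAIN})(a) is proved, $(W,E)$ is an arbitrary causal system with
$d<\infty$, acting on $L^2(\R^3,\C^d)$ according to Eq.\,(\ref{PR}).

\subsection{Smooth states}\label{SMOOTH}
Let $\D$ be the space of all $\psi$ for which $g\mapsto W(g)\psi$ is smooth. As for
every unitary representation of a Lie group, $\D$ is dense and $W$-invariant, it is a
core for each generator, and it equals the intersection of the domains of all finite
products of the generators \cite[sec.\,10.1,\,10.2]{S90}. Differentiating
$W(A_{\rho,k})HW(A_{\rho,k})^{-1}=\cosh(\rho)H-\sinh(\rho)P_k$ at $\rho=0$ gives
\begin{equation}\label{COM}
[N_k,H]=\i P_k\quad\text{on }\D
\end{equation}

All derivatives of $\psi\in\D$ are square integrable, so $\psi$ is a smooth function on
$\R^3$. Moreover $P^2W(g)\psi=-\sum_k\partial_{b_k}^2W(bg)\psi\,|_{b=0}$ depends
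smoothly on $g$. By Sobolev's inequality
$\sup|\phi|\le\text{const}\,\|(I+P^2)\phi\|$, the map $g\mapsto W(g)\psi$ is therefore
smooth also for the supremum norm, and differentiation in $g$ commutes with evaluation
at a point. In particular
$$\Psi(\mathfrak{x}):=\big(W(-\mathfrak{x})\psi\big)(0)=(\e^{-\i x_0H}\psi)(x)$$
is smooth on $\R^4$, with $\Psi(0,\cdot)=\psi$ and $\i\partial_0\Psi(0,\cdot)=H\psi$.

\subsection{Shrinking balls}
The next lemma is the only place where the proof of (\ref{MAIN})(a) uses causality.

\begin{Stat}{Lemma}\label{VAN}
Let $\psi\in\D$ with $\psi(0)=0$.
\begin{itemize}
\item[(a)] Then $\big(W(A)\psi\big)(0)=0$ for all $A\in SL(2,\C)$.
\item[(b)] If also $\nabla\psi(0)=0$, then $(H\psi)(0)=0$.
\end{itemize}
\end{Stat}

\noindent{\it Proof.} Suppose that $|y_0|+|y|\le R$ for all
$\mathfrak{y}\in g^{-1}\cdot B_r$. Then $(g^{-1}\cdot B_r)_\varepsilon\subset B_R$, and
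(i), (ii) yield
\begin{equation}\label{BALL}
\int_{B_r}|W(g)\psi|^2=\|E(g^{-1}\cdot B_r)\psi\|^2\le\int_{B_R}|\psi|^2
\end{equation}

(a) Since $A$ acts linearly, for $g=A$ one may take $R=cr$ with $c$ independent of $r$.
Divide Eq.\,(\ref{BALL}) by the volume of $B_r$ and let $r\to0$. This gives
$|(W(A)\psi)(0)|^2\le c^3|\psi(0)|^2=0$.

(b) For the time translation $g=-r$ one may take $R=2r$. After the substitution
$x\mapsto rx$ and division by $r^5$, Eq.\,(\ref{BALL}) reads
$$\int_{B_1}\big|r^{-1}\Psi(r,rx)\big|^2\operatorname{d}^3x\ \le\
\int_{B_2}\big|r^{-1}\psi(rx)\big|^2\operatorname{d}^3x$$
By Taylor's formula, $r^{-1}\Psi(r,rx)\to\partial_0\Psi(0)=-\i(H\psi)(0)$ and
$r^{-1}\psi(rx)\to0$ as $r\to0$, uniformly on $B_2$. Hence $(H\psi)(0)=0$.\qed

\begin{Stat}{Proposition}\label{LOC}
There are $d\times d$ matrices $\alpha_1,\alpha_2,\alpha_3,M$ such that
\begin{equation}\label{HAM}
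H=\sum_k\alpha_kP_k+M\quad\text{on }\D
\end{equation}
and there is a smooth homomorphism $s:SL(2,\C)\to GL(d,\C)$ such that
\emph{Eq.\,(\ref{LAW})} holds for all $\psi\in\D$.
\end{Stat}

\noindent{\it Proof.} By (\ref{VAN})(b), the vector $(H\psi)(0)$ is a linear function
of $\psi(0)$ and $\nabla\psi(0)$. So there are matrices with
$(H\psi)(0)=\sum_k\alpha_k(P_k\psi)(0)+M\psi(0)$ for all $\psi\in\D$. Replacing $\psi$
by its translates one gets Eq.\,(\ref{HAM}).

The evaluation $\D\to\C^d$, $\psi\mapsto\psi(0)$ is onto. Indeed, a vector orthogonal
to its range is, by translation, orthogonal to $\psi(x)$ for all $x$ and all
$\psi\in\D$, and so it vanishes because $\D$ is dense. Therefore, by (\ref{VAN})(a),
$$s(A)\,\psi(0):=\big(W(A)\psi\big)(0)$$
defines a matrix $s(A)$. The map $s$ is a homomorphism since $W$ is, and it is smooth
by sec.\,\ref{SMOOTH}. Finally let $g=(\mathfrak{a},A)$ and $\mathfrak{x}=(0,x)$. The
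group law gives $W(-\mathfrak{x})W(g)=W(A)W(-(g^{-1}\cdot\mathfrak{x}))$. Apply both
sides to $\psi$ and evaluate at $0$ to obtain Eq.\,(\ref{LAW}).\qed

\section{Determination of the Causal Systems}\label{DET}

\subsection{The anticommutation relations}\label{ACR}
It remains to identify $\alpha_k$, $M$ and $s$. Define the matrices $L_k$ by
$s(A_{\rho,k})=\e^{\rho L_k}$.

\begin{Stat}{Lemma}\label{SYM}
One has $C_c^\infty\subset\D$. The matrices $\alpha_k$ and $M$ are self-adjoint, and
\begin{equation}\label{REL}
L_k^*+L_k=\alpha_k,\qquad L_k^*\alpha_j+\alpha_jL_k=\delta_{jk}I,\qquad L_k^*M+ML_k=0
\end{equation}
\end{Stat}

\noindent{\it Proof.} Put $g=A_{\rho,k}$ in Eq.\,(\ref{LAW}) and differentiate at
$\rho=0$. As $A_{\rho,k}^{-1}\cdot(0,x)=(-\rho x_k,x)+O(\rho^2)$, one finds
$$N_k=x_kH-\i L_k\quad\text{on }\D$$
Together with Eqs.\,(\ref{PR}), (\ref{HAM}) this shows that each of the ten generators
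$T$ acts on $\D$ as a differential operator with polynomial coefficients. Let
$T^\dagger$ be its formal adjoint and let $f\in C_c^\infty$. Integration by parts gives
$\langle f,T\psi\rangle=\langle T^\dagger f,\psi\rangle$ for all $\psi\in\D$. Since $T$
is self-adjoint with core $\D$, it follows that $f\in\operatorname{dom}T$ and
$Tf=T^\dagger f\in C_c^\infty$. Hence all products of generators are defined on
$C_c^\infty$, which means $C_c^\infty\subset\D$.

Now $T=T^\dagger$ and Eq.\,(\ref{COM}) are identities between differential operators on
$C_c^\infty$, and we may compare coefficients. From $H=H^\dagger$ one gets
$\alpha_k=\alpha_k^*$ and $M=M^*$. As $[x_k,H]=\i\alpha_k$, one has
$N_k^\dagger=x_kH-\i\alpha_k+\i L_k^*$. So $N_k=N_k^\dagger$ is the first relation in
Eq.\,(\ref{REL}). With it, Eq.\,(\ref{COM}) becomes
$$P_k=-\i[N_k,H]=\alpha_kH-[L_k,H]=L_k^*H+HL_k$$
and Eq.\,(\ref{HAM}) yields the other two relations.\qed

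\begin{Stat}{Lemma}\label{CLIF}
One has $L_k=\frac12\alpha_k$, and
$$\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}I,\qquad\alpha_kM+M\alpha_k=0$$
\end{Stat}

\noindent{\it Proof.} Every continuous finite dimensional representation of $SL(2,\C)$
is similar to a direct sum of representations
$A\mapsto\operatorname{Sym}^a(A)\otimes\operatorname{Sym}^b(\overline{A})$, see
\cite[chapter II]{K86}. In these the boosts are positive matrices. Hence $L_k$ is
diagonalizable with real eigenvalues. Let $u,v$ be eigenvectors of $L_k$ for the
eigenvalues $\lambda,\mu$. The second and then the first relation in Eq.\,(\ref{REL})
give
$$\langle u,v\rangle=(\lambda+\mu)\,\langle u,\alpha_kv\rangle
=(\lambda+\mu)^2\,\langle u,v\rangle$$
For $u=v$ this shows $\lambda=\pm\frac12$. For $\mu=-\lambda$ it shows $u\perp v$. Thus
$L_k$ is self-adjoint, and Eq.\,(\ref{REL}) turns into the assertion.\qed

\subsection{Decomposition into Dirac and Weyl systems}\label{DEC}
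What follows is the familiar reduction of the Dirac matrices to normal form.

\medskip
\noindent{\it Proof of \emph{(\ref{MAIN})(a)}.} By (\ref{CLIF}),
$\gamma:=-\i\alpha_1\alpha_2\alpha_3$ is a self-adjoint involution, which commutes with
the $\alpha_k$ and anticommutes with $M$. The self-adjoint matrices $\gamma\alpha_k$
multiply like the Pauli matrices, and they commute with $\gamma$ and $M$. So there is a
unitary identification $\C^d=\mathcal{V}\otimes\C^2$ with
$\gamma\alpha_k=I\otimes\sigma_k$ and
$$\gamma=\gamma'\otimes I_2,\qquad M=M'\otimes I_2,\qquad
\alpha_k=\gamma'\otimes\sigma_k$$
Here $\gamma'$ and $M'$ are self-adjoint, $\gamma'^2=I$, and $\gamma'M'=-M'\gamma'$.

The kernel of $M'$ has an orthonormal basis of vectors $u$ with $\gamma'u=\chi u$,
$\chi=\pm1$. On each $u\otimes\C^2$ the matrices $\alpha_k,M$ are those of
Eq.\,(\ref{WM}). On $(\ker M')^\perp$ the operator $M'$ is bijective and exchanges the
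two eigenspaces of $\gamma'$. In the eigenspace for $+1$ choose an orthonormal basis of
vectors $v$ with $M'^2v=m^2v$, where $m=m(v)>0$. Then the vectors $w:=M'v/m$ form an
orthonormal basis of the eigenspace for $-1$, and $M'w=mv$. On each
$(v\otimes\C^2)\oplus(w\otimes\C^2)$ the matrices $\alpha_k,M$ are those of
Eq.\,(\ref{DM}).

By (\ref{CLIF}), $s(A_{\rho,k})=\exp(\frac{\rho}{2}\alpha_k)$. These boosts generate
$SL(2,\C)$, so $s$ splits into the corresponding blocks of Eqs.\,(\ref{DM}),
(\ref{WM}). By Eq.\,(\ref{HAM}), $H$ agrees with the sum of the Dirac and Weyl
Hamiltonians on its core $C_c^\infty\subset\D$, so the two self-adjoint operators are
equal. By (\ref{LOC}), $W(g)$ is given on the dense subspace $C_c^\infty$ by
Eq.\,(\ref{LAW}). Hence $W$ is the sum of the Dirac and Weyl representations. The
localizations agree on $\varepsilon$ by Eq.\,(\ref{PR}), and everywhere by (i). Finally
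$C=M^2\ge0$ by (\ref{CLIF}).\qed

\medskip
\noindent{\it Proof of \emph{(\ref{MAIN})(b)}.} Consider a bounded operator
intertwining two finite sums of Dirac and Weyl systems. As it intertwines the operators
$1_\Delta$, it is the multiplication by a matrix valued function. The space
translations force this function to be constant, and the time translations force the
constant to intertwine the matrices $\alpha_k$ and $M$.

In Eq.\,(\ref{DM}) and in Eq.\,(\ref{WM}) these matrices generate the full matrix
algebra, whence irreducibility. Further, the multiplicities of the Dirac system of mass
$m$ and of the Weyl system of handedness $\chi$ are
$$\tfrac14\dim\ker(M^2-m^2I)\quad\text{and}\quad
\tfrac12\dim\big(\ker M\cap\ker(\gamma-\chi I)\big)$$
By the above these numbers are invariant under unitary equivalence.\qed

\section{Causality of the Dirac and Weyl Systems}\label{CAUS}

\noindent{\it Proof of \emph{(\ref{MAIN})(c)}.} Let $(W,E)$ be one of the systems of
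sec.\,\ref{DW}, and let $\psi\in C_c^\infty$. Define the current $\mathfrak{j}=(j_0,j)$
by $j_0:=\Psi^*\Psi$, $j_k:=\Psi^*\alpha_k\Psi$. It is divergence-free by the equation
$\i\partial_0\Psi=H\Psi$. Also $|j|\le j_0$, as $(\sum_ke_k\alpha_k)^2=I$ for every
unit vector $e$.

Let $\Delta$ be a region in the spacelike hyperplane $\sigma$, and let
$g=(\mathfrak{a},A)$ map $\sigma$ onto $\varepsilon$. Write $A=BA_{\rho e}$ with
$B\in SU(2)$. The future unit normal of $\sigma$ is
$\mathfrak{n}=A^{-1}\cdot(1,0)=(\cosh\rho,-\sinh(\rho)\,e)$, and
$s(A)^*s(A)=\cosh(\rho)I+\sinh(\rho)\sum_ke_k\alpha_k$. Hence
$|s(A)\Psi|^2=\mathfrak{n}\cdot\mathfrak{j}$, and Eq.\,(\ref{LAW}) gives
\begin{equation}\label{FLUX}
\|E(\Delta)\psi\|^2=\int_{g\cdot\Delta}|W(g)\psi|^2
=\int_\Delta\mathfrak{n}\cdot\mathfrak{j}
\end{equation}
The last integral refers to the volume induced on $\sigma$ by the Minkowski product. It
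is the flux of $\mathfrak{j}$ through $\Delta$.

For $\delta>0$ the field $\mathfrak{j}^\delta:=(j_0+\delta,j)$ is divergence-free as
well. Its integral curves, parametrized by $x_0$, solve $\dot x=j/(j_0+\delta)$. Their
speed is less than $1$. So they exist for all times and cross every spacelike
hyperplane exactly once, and transversally. Following them from $\sigma$ to a spacelike
hyperplane $\tau$ defines a diffeomorphism $\sigma\to\tau$. It preserves the flux of
$\mathfrak{j}^\delta$, by Gauss' theorem for flow tubes, and it maps every
$K\subset\sigma$ into $K_\tau$.

Let $K\subset\Delta$ be compact. Then $K_\tau$ is compact, and the flux of
$\mathfrak{j}^\delta$ through $K$ is at most that through $K_\tau$. Letting
$\delta\to0$ one obtains from Eq.\,(\ref{FLUX})
$$\|E(K)\psi\|^2\le\|E(K_\tau)\psi\|^2\le\|E(\Delta_\tau)\psi\|^2$$
The supremum of the left hand side over $K$ is $\|E(\Delta)\psi\|^2$. As $C_c^\infty$
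is dense, (ii) follows.\qed

\section{Infinite Spinor Dimension}\label{INF}

Of the two hypotheses in \cite{C17}, $C\ge0$ has turned out to follow from $d<\infty$.
The latter cannot be dropped, even for systems of definite positive mass.

\begin{Plain}{Example}\label{EX}
Let $(W,E)$ be the Dirac system of mass $m$, and let $U$ be an infinite dimensional
irreducible unitary representation of $SL(2,\C)$. The operators
$W(\mathfrak{a},A)\otimes U(A)$ and $E(\Delta)\otimes I$ inherit (i) and (ii). So they
form a causal system, with $C=m^2I$ and $d=\infty$. The proof of (\ref{MAIN})(b) shows
that $E$ and the spacetime translations already act irreducibly in the Dirac system.
Hence an operator commuting with the new system has the form $I\otimes Q$. Then $Q$
commutes with $U$ and is a scalar. Thus the system is irreducible.
\end{Plain}

\section*{List of Notions and Symbols}

\noindent
$(W,E)$, $\Delta_\tau$ \hfill causal system, region of influence, sec.\,\ref{CSY}\\
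$H$, $P_k$, $N_k$, $C$ \hfill generators, mass-squared operator, sec.\,\ref{CSY}\\
$d$ \hfill spinor dimension, sec.\,\ref{POS}\\
$\D$, $\Psi$ \hfill smooth states, time-dependent wave function, sec.\,\ref{SMOOTH}\\
$\alpha_k$, $M$, $s$ \hfill coefficients of $H$, action on spinors, sec.\,\ref{DW}, (\ref{LOC})\\
$L_k$ \hfill boost generators of $s$, sec.\,\ref{ACR}

\end{document}
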